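\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\title[Ziegler's stable Kneser conjecture]{Ziegler's Stable Kneser Conjecture Holds for Every Prime $r$ That Does Not Divide $n$}
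\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the stable Kneser hypergraph $\SG^r(n,k)$. Its vertices are the $k$-subsets of an $n$-cycle with all distances at least $r$, and its edges consist of $r$ pairwise disjoint such sets. Ziegler conjectured in 2002 that its chromatic number is $\lceil (n-r(k-1))/(r-1)\rceil$. The published proofs cover only the case where $r$ is a power of two. We address two problems:
\begin{enumerate}
\item For which other parameters is the conjecture true?
\item When can a colored cycle be split fairly into $r$ stable sets?
\end{enumerate}
For the first problem, we prove the conjecture for every prime $r$ unless $n-rk$ is a positive multiple of $r(r-1)$. In particular, it holds whenever the prime $r$ does not divide $n$. For arbitrary $r$, we prove it whenever no odd prime divides both $r$ and $\lfloor (n-rk)/(r-1)\rfloor$. Some restriction of this kind is necessary. For the second problem, we extend a theorem of Alishahi and Meunier on cycles from two parts to $r$ parts under the corresponding condition.

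The proof starts from a connectivity bound for a space of periodic schedules. That bound is one dimension too weak in the critical case, and we gain the last dimension from the rotations of the cycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lov\'asz~\cite{Lov} proved that $n-2k+2$ colors are needed to color the $k$-subsets of an $n$-set so that disjoint sets get different colors. Schrijver~\cite{Sch} showed that the bound survives if the ground set is placed on a cycle and only sets without adjacent elements are kept. Alon, Frankl and Lov\'asz~\cite{AFL} found the number of colors needed to avoid $r$ pairwise disjoint sets of one color. The natural common generalization was proposed by Ziegler~\cite{Zie}, and again by Alon, Drewnowski and \L uczak~\cite{ADL}.

Call $S\subseteq\Z_n$ \emph{$r$-stable} if any two of its elements are at cyclic distance at least $r$. The vertices of $\SG^r(n,k)$ are the $r$-stable $k$-sets, and its edges are the families of $r$ pairwise disjoint vertices. Its chromatic number $\chi$ is the least number of colors for which no edge is monochromatic.

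\begin{conjecture}[\cite{Zie,ADL}]\label{conj}
For $r\ge2$, $k\ge1$ and $n\ge rk$,
\[\chi(\SG^r(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil .\]
\end{conjecture}

Bounds of this kind are also statements about fair division. Bu, Li, Liu, Song and Tao~\cite{BLLST} observed that the allocations rejected by one valuation form an independent set in a Kneser-type graph. If the chromatic number exceeds the number of valuations, some allocation is rejected by none. They bound the chromatic number by proving, one deformation at a time, that an associated complex is sufficiently connected. We follow this plan for $\SG^r(n,k)$.

The division problem behind Conjecture~\ref{conj} concerns a repeating timetable. Suppose three agents share $26$ slots, each agent must rest for two slots after working, and slots $3,6,\dots,24$ are the desirable ones. Strict rotation hands all eight of them to one agent. If slots $9$ and $18$ are left idle and the rotation pauses there, every agent gets two. With several criteria, pausing is no longer enough and agents must overtake one another. At the end of the period they must nevertheless be back in their original order, each having worked the same number of slots. This closing condition is the main difficulty.

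\subsection{Our Results}
We consider the following questions.
\begin{enumerate}[leftmargin=*]
\item[]\textbf{Question 1}: \emph{when does Conjecture~\ref{conj} hold if $r$ is not a power of two?}
\item[]\textbf{Question 2}: \emph{can $r$ agents share a cycle fairly under $t$ criteria, with only $r-1$ idle slots per criterion?}
\end{enumerate}
Throughout, we write
\begin{equation}\label{eq:t}
n-rk=(r-1)t+\rho,\qquad 0\le\rho\le r-2 .
\end{equation}
The conjectured value is then $t+2$, and $\chi\le t+2$ by~\cite{AFL}. The case $\rho=0$ is the critical one, since it is the smallest $n$ for given $r,k,t$ and implies the others.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc||c}
\hline
$r$ & Condition under which $\chi=t+2$ & Source\\
\hline
$2$ & always & \cite{Sch}\\
power of two & always & \cite{ADL}\\
\hline
odd prime & $r(r-1)\nmid n-rk$, for instance $r\nmid n$ & Cor.~\ref{cor:prime}\\
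arbitrary & no odd prime divides $\gcd(r,t)$ & Thm~\ref{thm:main}(a)\\
arbitrary & one odd prime divides $\gcd(r,t)$, and $\rho\ge1$ & Thm~\ref{thm:main}(b)\\
\hline
\end{tabular}
\caption{Cases of Conjecture~\ref{conj}. Every row holds for all $k$.}
\label{tab}
\end{table}

Our answer to the first question is in Table~\ref{tab}. The main result is Theorem~\ref{thm:main}(a), which includes the critical case. For $r=3$, the conjecture follows for all $n$ and $k$ with $6\nmid n-3k$. For the second question, Theorem~\ref{thm:fair} gives a positive answer when no odd prime divides $\gcd(r,t)$ and the number of used slots is a multiple of $r$.

We do not determine $\chi$ for all parameters. Outside the table we only show that it is $t+1$ or $t+2$ (it is $2$ when $t=0$). The conjectured formula cannot hold throughout that range, as Example~\ref{ex} shows.

The proof has two ingredients.
\begin{itemize}[leftmargin=*]
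\item We introduce a space of periodic schedules in which every agent is delayed by $d=n-rk$ slots per period. We show that it is $(d-2)$-connected by adding the vertices of a simplicial model one at a time. This suffices for prime powers when $\rho\ge1$, but is one dimension short when $\rho=0$.
\item For a prime $r\nmid d$ we gain that dimension. Translation in time is a circle action, and a delay of $r$ slots does not change an agent's place in the rotation. These two facts give an induction from $d-r$ to $d$ in equivariant cohomology.
\end{itemize}

\subsection{Further Related Work}
Alon, Drewnowski and \L uczak~\cite{ADL} proved that the set of $r$ for which Conjecture~\ref{conj} holds is closed under products. Together with Schrijver's theorem, this gives the powers of two. The accounts in~\cite{Fri,Dan} list no other $r$. We use their product argument in Lemma~\ref{lem:product}.

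For other $r$, earlier work weakens the stability requirement. Meunier~\cite{Meu} treated sets that are $2$-stable on a path, and Alishahi and Hajiabolhassan~\cite{AH} treated most parameters for $2$-stable sets on a cycle. Frick~\cite{Fri} completed the $2$-stable case and handled $s$-stable sets for prime powers $r>6s-6$. For stability larger than $r$, see~\cite{Chen,CPZ,Dan}. Alishahi and Meunier~\cite{AM} split colored paths and cycles fairly between two agents. The link between Kneser hypergraphs and necklace splitting~\cite{Alon} was developed by Haviv~\cite{Hav}.

Several of our tools are borrowed. Our states are affine permutations, and their increments are the juggling patterns of~\cite{BEGW}. The connectivity proof combines lexicographic shellings~\cite{BW} with descending links~\cite{BB}. The index is in the tradition of~\cite{CF,FH}, and the last step is a Borel localization argument (see~\cite{tD}).

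\section{Preliminaries}

We write $\one$ for the all-ones vector. A space is $(-1)$-connected if it is nonempty.

\subsection{Lexicographic Shellings}
The next lemma is a variant of the criterion in~\cite{BW}.

\begin{lemma}\label{lem:shell}
Let $Q$ be a finite poset with a top and a bottom whose maximal chains all have $d+1\ge3$ elements. For each $w$, fix a linear order on the elements that $w$ covers. For $z<w$, let $w\dn z$ be the first of them that is $\ge z$. Suppose that
\begin{equation}\label{eq:greedy}
w\dn(w'\dn z)=w\dn z\qquad\text{whenever $w$ covers $w'$ and $w'>z$.}
\end{equation}
Then the order complex of $Q$ without its top and bottom is homotopy equivalent to a wedge of $(d-2)$-spheres (possibly a point).
\end{lemma}
\begin{proof}
Call a saturated chain $w_0>\dots>w_m$ \emph{greedy} if $w_{i+1}=w_i\dn w_m$ for all $i$. A chain is greedy if all its pieces $w_i>w_{i+1}>w_{i+2}$ are. Indeed, by induction $w_2=w_1\dn w_m$, and then $w_1=w_0\dn w_2=w_0\dn w_m$ by~\eqref{eq:greedy}.

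Order the maximal chains lexicographically from the top, and let $C'$ precede $C$. Let $w$ be their last common element before they first differ, and let $z$ be their next common element. The part of $C$ from $w$ to $z$ is not greedy, so one of its pieces $w_i>w_{i+1}>w_{i+2}$ is not greedy. Replacing $w_{i+1}$ by $w_i\dn w_{i+2}$ gives an earlier chain. It contains all of $C$ except $w_{i+1}$, and $w_{i+1}\notin C'$. Hence the order is a shelling, and the claim follows.
\end{proof}

\subsection{Equivariant Cohomology and the Index}
Fix a prime $p$. Let $\Z_p=\langle g\rangle$ and $\Lambda=\F_p[\Z_p]$. A \emph{module} $E$ is a finite-dimensional $\Lambda$-module. For a group $G$ of the form $\Z_p\times G'$, we write $H_G^*(X;E)$ for the cohomology of the Borel construction $EG\times_GX$, with $G'$ acting trivially on $E$. A map is an \emph{$m$-equivalence} if its relative $\F_p$-cohomology vanishes in degrees at most $m$. We use these standard facts~\cite{Spa,tD}.
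\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item An equivariant $m$-equivalence induces isomorphisms on $H^j_G(\cdot\,;E)$ for $j<m$.
\item (Vietoris--Begle) A surjection between finite CW complexes with contractible fibers is an $m$-equivalence for all $m$.
\item (Gysin) A principal circle bundle $Y'\to Y$ with Euler class $e$ has an exact sequence
\[H^{j-1}(Y';E)\to H^{j-2}(Y;E)\xrightarrow{\ e\ }H^j(Y;E)\to H^j(Y';E).\]
\item If $G$ is finite, $X$ is a $G$-CW complex of dimension at most $d$, and $G$ acts freely outside a subcomplex $F$, then $H^j_G(X,F;E)=0$ for $j>d$.
\end{enumerate}

\begin{lemma}[Volovikov~\cite{Vol}]\label{lem:vol}
Let $G=(\Z_p)^e$ act linearly and without fixed points on $S^m$. There is no $G$-map from an $m$-connected $G$-CW complex to $S^m$.
\end{lemma}

Let $R$ be the standard free resolution of $\F_p$. It has $R_j=\Lambda$, and $R_j\to R_{j-1}$ is multiplication by $\delta_j$, where $\delta_j=g-1$ for odd $j$ and $\delta_j=(g-1)^{p-1}$ for even $j$. All augmentations are denoted by $\varepsilon$.

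\begin{definition}[Index]
Let $X$ be a finite free $\Z_p$-CW complex with cellular chains $C(X)$ over $\F_p$. We write $\ind X\ge d$ if there is an augmentation-preserving $\Lambda$-chain map from the truncation $R_{\le d}$ to $C(X)$.
\end{definition}

\begin{lemma}\label{lem:index}
Let $X$ and $Y$ be finite free $\Z_p$-CW complexes.
\begin{enumerate}
\item For $d\ge1$, $\ind X\ge d$ if and only if $H^d(\Z_p;E)\to H^d_{\Z_p}(X;E)$ is injective for every module $E$.
\item If $\ind X\ge i$ and $\ind Y\ge j$, then the join satisfies $\ind(X*Y)\ge i+j+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map on cohomology is induced by an augmentation-preserving chain map $\phi:C(X)\to R$. If $\ind X\ge d$, the composite $R_{\le d}\to C(X)\to R$ is homotopic to the inclusion, which is injective on $H^d$.

Conversely, injectivity for all modules implies by duality that $H_d(C(X)\otimes_\Lambda E)\to H_d(R\otimes_\Lambda E)$ is onto for $E=\Lambda/(\delta_d)$. The target is $\Lambda/(g-1)=\F_p$. So there is a $d$-chain $w_d$ with $\partial w_d\in\delta_dC(X)$ and $\varepsilon\phi(w_d)\ne0$. On a free module, the kernel of $\delta_j$ is the image of $\delta_{j-1}$. Since $\partial^2=0$, we can therefore choose $w_{d-1},\dots,w_0$ in turn with $\partial w_j=\delta_jw_{j-1}$. Then $\phi(w_j)-\phi(w_{j-1})$ is killed by $\delta_j$, so it has augmentation zero. Thus $\varepsilon(w_0)\neq0$, and rescaling the $w_j$ gives the chain map.

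(2) The augmented chain complex of $X*Y$ is the tensor product of those of $X$ and $Y$, shifted by one. The same product for $R_{\le i}$ and $R_{\le j}$ has homology only in degree $i+j+1$. Hence it receives an augmentation-preserving chain map from $R_{\le i+j+1}$.
\end{proof}

By (1) and (T4), a complex with $\ind X\ge d\ge1$ has no equivariant map to a free complex of dimension less than $d$.

\section{The Chromatic Number of Stable Kneser Hypergraphs}

\begin{theorem}\label{thm:main}
Let $r\ge2$, $k\ge1$, $n\ge rk$, and define $t,\rho$ by~\eqref{eq:t}. Then $\chi(\SG^r(n,k))=t+2$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $t=0$, or no odd prime divides both $r$ and $t$;
\item exactly one odd prime divides both $r$ and $t$, and $\rho\ge1$.
\end{enumerate}
In all cases, $t+1\le\chi(\SG^r(n,k))\le t+2$.
\end{theorem}

\begin{corollary}\label{cor:prime}
For prime $r$, Conjecture~\ref{conj} holds unless $n-rk$ is a positive multiple of $r(r-1)$.
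\end{corollary}

The idea is to record how far each agent has fallen behind strict rotation. An agent with delay $x_i$ wants the slots congruent to $x_i$ modulo $r$, so the delays must be distinct modulo $r$. We index the agents by $0,\dots,r-1$.

\begin{definition}[States and schedules]
A \emph{state} is a vector $x\in\Z^r$ whose coordinates are pairwise distinct modulo $r$. The states form a poset $P$ under the coordinatewise order. The \emph{rank} of $x$ is the integer $\rk x=\frac1r\sum_i(x_i-i)$.

For $d\ge1$, a \emph{schedule} is a nondecreasing right-continuous function $x:\R\to P$ with $x(s+1)=x(s)+d\one$. Let $\Sch_d$ be the space of schedules, and let $X_d$ be the space of their reductions modulo $r$. Both carry the $L^1$ metric on $[0,1]$, with the discrete metric on residues.
\end{definition}

On $[0,1)$, a schedule runs through a chain $x^0<\dots<x^m\le x^0+d\one$, and $m\le d$ by comparing ranks. Taking the times spent in the states as barycentric coordinates makes $\Sch_d$ a locally finite simplicial complex of dimension $d$. In the same way $X_d$ is a finite CW complex of dimension at most $d$, with one cell for each sequence of reduced states that occurs. Permutations of the agents act freely on both spaces.

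We first relate these spaces to colorings.

\begin{proposition}\label{prop:map}
Let $d=n-rk\ge1$ and $t\ge1$. If $\SG^r(n,k)$ has a proper coloring with $t+1$ colors, then there is a map from $X_d$ to the unit sphere $S^{(r-1)t-1}$ of real $r\times t$ matrices with zero column sums, which commutes with permuting agents and rows.
\end{proposition}
\begin{proof}
Let $h$ be one coordinate of an element of $X_d$. Say that $h$ \emph{claims} $m\in\Z$ if $h\equiv m\pmod r$ almost everywhere on $[(m-1)/n,m/n]$. As $d\equiv n\pmod r$, this depends only on $m$ modulo $n$. It is a closed condition on $h$, and two coordinates of the same element of $X_d$ never claim the same slot.

We show that $h$ claims all slots of some $r$-stable $k$-set. Let $h$ be the reduction of the coordinate $x_i$ of a schedule, and put $u(m)=m-x_i(m/n)$. Then
\[u(m+1)\le u(m)+1,\qquad u(m+n)=u(m)+rk .\]
For $\ell\in\Z$, let $m_\ell$ be the least $m$ with $u(m)\ge\ell$. We have $u(m_\ell)=\ell$ and $u(m_\ell-1)=\ell-1$. So $x_i$ equals $m_\ell-\ell$ throughout $[(m_\ell-1)/n,m_\ell/n]$, and $h$ claims $m_\ell$ whenever $r\mid\ell$. Also $m_{\ell+1}>m_\ell$ and $m_{\ell+rk}=m_\ell+n$. Hence $\{m_0,m_r,\dots,m_{r(k-1)}\}$ is an $r$-stable $k$-set in $\Z_n$.

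For each color $j$, let $C_j$ be the closed set of functions $h$ that claim all slots of some vertex of color $j$. These $t+1$ sets cover all the functions $h$. Let $D_j(h)$ be the distance from $h$ to $C_j$, with $D_j=1$ if $C_j$ is empty. For $f\in X_d$, consider the matrix $(D_j(f_i))$ with columns $j=1,\dots,t$. Suppose all its rows are equal. If a column $j$ is zero, then all $f_i$ lie in $C_j$. Otherwise all $f_i$ lie in $C_{t+1}$. Either way we obtain a monochromatic edge. So the rows are never all equal. Subtracting the column means and normalizing gives the map.
\end{proof}

The following two theorems rule out such a map. They are proved in Sections~\ref{sec:conn} and~\ref{sec:index}.

\begin{theorem}\label{thm:conn}
For all $r\ge2$ and $d\ge1$, the space $\Sch_d$ is $(d-2)$-connected.
\end{theorem}

\begin{theorem}\label{thm:index}Let $r=p$ be an odd prime, with $\Z_p$ permuting the agents cyclically. If $p\nmid d$, then $\ind X_d\ge d$.
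\end{theorem}

Call a triple $(r,t,\delta)$ \emph{forcing} if $\chi(\SG^r(n,k))>t+1$ for all $k\ge1$ and $n\ge rk+(r-1)t+\delta$. It suffices to check the smallest $n$, since a stable subset of $\{1,\dots,n\}$ stays stable in a longer cycle. The next lemma is the argument of~\cite{ADL}, with the slack $\delta$ recorded.

\begin{lemma}\label{lem:product}
If $(r_1,t,\delta_1)$ and $(r_2,t,\delta_2)$ are forcing, so is $(r_1r_2,t,\delta_1+r_1\delta_2)$.
\end{lemma}
\begin{proof}
Put $n_2=r_2k+(r_2-1)t+\delta_2$ and
\[n=r_1n_2+(r_1-1)t+\delta_1=r_1r_2k+(r_1r_2-1)t+\delta_1+r_1\delta_2 .\]
Color the $r_1r_2$-stable $k$-sets of $\Z_n$ with $t+1$ colors. Identify each $r_1$-stable $n_2$-set $A\subseteq\Z_n$ with $\Z_{n_2}$ in cyclic order. Its $r_2$-stable subsets are $r_1r_2$-stable in $\Z_n$. So $A$ contains $r_2$ disjoint $k$-sets of one color, and we give $A$ that color. Some $r_1$ disjoint sets $A$ get the same color, and together they contain a monochromatic edge.
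\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is from~\cite{AFL}. The triple $(r,0,0)$ is forcing because the residue classes modulo $r$ form an edge of $\SG^r(rk,k)$. For $t\ge1$ we have three more families of forcing triples.
\begin{itemize}[leftmargin=*]
\item $(2,t,0)$, by Schrijver's theorem~\cite{Sch}.
\item $(p,t,0)$ for an odd prime $p\nmid t$. Here $d=(p-1)t$ is prime to $p$, and $\Z_p$ acts freely on the sphere $S^{d-1}$ of Proposition~\ref{prop:map}. Apply Theorem~\ref{thm:index}.
\item $(q,t,1)$ for a prime power $q=p^e$. Here $d=(q-1)t+1$. Let $(\Z_p)^e$ permute the agents regularly. A proper coloring would give an equivariant map $\Sch_d\to X_d\to S^{d-2}$, contradicting Theorem~\ref{thm:conn} and Lemma~\ref{lem:vol}.
\end{itemize}
For (a), apply Lemma~\ref{lem:product} to the prime factors of $r$. For (b), take $r_1$ to be the full power in $r$ of the common odd prime, and use (a) for $r/r_1$.

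Finally, factor $r$ into prime powers $q_1\cdots q_m$. For $t\ge1$, Lemma~\ref{lem:product} shows that $(r,t-1,\delta)$ is forcing with $\delta=1+q_1+\dots+q_1\cdots q_{m-1}\le r-1$. This gives $\chi\ge t+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conn}}\label{sec:conn}

The case $d=1$ is trivial, so let $d\ge2$. We replace $\Sch_d$ by a smaller complex and build it up from a simplex, adding first the states closest to strict rotation.

\subsection{Phase I: Periodic Chains}
Let $\Delta$ be the simplicial complex whose vertices are the classes $[x]=\{x+jd\one:j\in\Z\}$ of states. A finite set of classes is a simplex if its union is a chain in $P$.

The values of a schedule form such a union, and the times spent in the classes during one period sum to $1$. So a schedule determines a point of $\Delta$. Every point arises in this way, and it determines the schedule up to translation in time. Translation by $\theta$ adds $rd\theta$ to $\sum_i\int_0^1x_i$. The schedules for which this sum is zero therefore form a deformation retract of $\Sch_d$ that is homeomorphic to $\Delta$.

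The \emph{excess} of agent $i$ in a state $x$ is $e_i(x)=x_i-i-\rk x$. It depends only on $[x]$, and $\sum_ie_i(x)=0$. The \emph{type} of $[x]$ is the residue of $\rk x$ in $\{0,\dots,d-1\}$. Order the vertices by increasing maximum excess, then by increasing number of agents attaining it, and then by decreasing type. Break remaining ties arbitrarily. Each vertex has finitely many predecessors. The vertices of maximum excess $0$ are the $d$ classes of the states $(0,1,\dots,r-1)+j\one$, and they span a simplex.

Let $[y]$ be any later vertex, represented so that $0\le\rk y<d$. Let $M\ge1$ be its maximum excess, and put $c(z)=|\{i:e_i(z)=M\}|$. The link of $[y]$ is the order complex of the open interval $(y-d\one,y)$ of $P$. A state $z$ in this interval has larger type than $y$ exactly when $\rk z<0$. So $[z]$ precedes $[y]$ exactly when
\begin{equation}\label{eq:earlier}
\max_ie_i(z)\le M\quad\text{and}\quad\bigl(c(z)<c(y)\ \text{ or }\ (c(z)=c(y)\text{ and }\rk z<0)\bigr).
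\end{equation}
Let $Q$ consist of $y$ and all states $z$ with $y-d\one\le z<y$ that satisfy~\eqref{eq:earlier}. Its bottom is $y-d\one$.

We will apply Lemma~\ref{lem:shell} to $Q$. It then follows that adding $[y]$ attaches a cone over a wedge of $(d-2)$-spheres. Up to homotopy this attaches only $(d-1)$-cells, so $\Delta$ is $(d-2)$-connected.

\subsection{Phase II: Stepping Back}
For a state $w$ and a nonempty set $J$ of agents, define $w^J$ as follows. Each agent $i\in J$ moves to the largest integer below $w_i$ that is congruent modulo $r$ to some $w_j$ with $j\in J$. The other agents stay. This permutes the residues held by $J$ cyclically and lowers the coordinate sum by $r$. So $w^J$ is a state of rank $\rk w-1$.

Let $z<w$, and let $I=\supp(w-z)$ be the set of agents on which they differ. The agents in $I$ hold the same set of residues in $z$ as in $w$. Hence
\begin{equation}\label{eq:back}
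z\le w^I,\qquad\text{and}\qquad z\le w^J\ \Longrightarrow\ J\subseteq I .
\end{equation}
In particular, $z=w^I$ if the ranks differ by one.

Since $M\ge1$ and the excesses sum to zero, some agents have excess $M$ in $y$ and some do not. Going around the residues, we find agents $\alpha,\beta$ with
\[e_\alpha(y)=M>e_\beta(y),\qquad y_\beta\equiv y_\alpha-1\pmod r .\]

\begin{proposition}\label{prop:step}
Let $z<w$ be elements of $Q$ with $\rk w-\rk z\ge2$, and let $I=\supp(w-z)$. Put $J=I$ if $w\ne y$, and $J=I\setminus\{\beta\}$ if $w=y$. Then $J\neq\emptyset$, $z\le w^J$ and $w^J\in Q$.
\end{proposition}
\begin{proof}
If $w=y$, then $e_\alpha(z)\le M=e_\alpha(y)$ gives $z_\alpha\le y_\alpha-2$, so $\alpha\in J$. Thus $J\ne\emptyset$ in both cases. Write $w'=w^J$. An agent $i\in J$ moves back by at least one while the rank drops by one. An agent $i\notin I$ has $w'_i=z_i$, while $\rk w'>\rk z$. Therefore
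\begin{equation}\label{eq:excess}
e_i(w')\le e_i(w)\ \ (i\in J),\qquad e_i(w')<e_i(z)\le M\ \ (i\notin I).
\end{equation}

Suppose $w\ne y$. Then $z\le w'$ by~\eqref{eq:back}. By~\eqref{eq:excess}, $w'$ has no excess above $M$ and $c(w')\le c(w)$. As $\rk w'<\rk w$, condition~\eqref{eq:earlier} passes from $w$ to $w'$.

Now suppose $w=y$. Assume that $z_i>w'_i$ for some $i$. Then $i\in J$ and $w'_i<z_i<y_i$. The residue of $z_i$ is held in $y$ by an agent of $I$, and by the definition of $w'_i$ that agent is not in $J$. So $z_i\equiv y_\beta$ and $z_i+1\equiv y_\alpha$. Since $\alpha\in J$, the definition of $w'_i$ forces $z_i+1=y_i$. Then $i=\alpha$, contradicting $z_\alpha\le y_\alpha-2$. Hence $z\le w'$.

Agent $\alpha$ moves back by at least two because $\beta\notin J$, so $e_\alpha(w')<M$. Agent $\beta$ stays, so $e_\beta(w')=e_\beta(y)+1$. We cannot have $e_\beta(y)=M-1$, since together with $y_\beta\equiv y_\alpha-1$ this would give $\beta\equiv\alpha\pmod r$. So $e_\beta(w')<M$. With~\eqref{eq:excess}, we see that $w'$ has no excess above $M$ and $c(w')<c(y)$. Hence $w'\in Q$.
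\end{proof}

\subsection{Phase III: The Shelling}
By Proposition~\ref{prop:step}, every cover relation in $Q$ lowers the rank by one. So all maximal chains have $d+1$ elements, and each element covered by $w$ is $w^J$ for a unique $J$.

For $w\neq y$, list these elements by decreasing $|J|$. For $w=y$, list those with $\beta\notin J$ first, by decreasing $|J|$, and then the rest. By~\eqref{eq:back} and Proposition~\ref{prop:step},
\[
w\dn z=w^{\supp(w-z)}\quad(w\ne y),\qquad
y\dn z=y^{\supp(y-z)\setminus\{\beta\}}\quad(\rk y-\rk z\ge2).
\]
Thus, when $z$ is at least two ranks below $w$, the element $w\dn z$ depends only on $\supp(w-z)$.

Let $w$ cover $w'>z$, and put $w''=w'\dn z$. Since $w'\ne y$, we have $\supp(w'-w'')=\supp(w'-z)$, and so $\supp(w-w'')=\supp(w-z)$. This proves~\eqref{eq:greedy}, and Theorem~\ref{thm:conn} follows. \qed

\section{Proof of Theorem~\ref{thm:index}}\label{sec:index}

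In this section $r=p$ is an odd prime and $p\nmid d$. We use induction on $d$. Adding a jump of size $p$ to every agent in each period does not change the reduction of a schedule, so $X_{d-p}\subseteq X_d$. Put $X'=X_{d-p}$ if $d>p$, and $X'=\emptyset$ if $d<p$.

The proof has three phases. We first construct small complexes over a torus $T$ whose index equals their dimension. We then show that $X_d$ receives a map from a space that agrees with the join $X'*T$ in low degrees. Finally, we use the circle action to transfer the index to $X_d$.

Let $\Gamma=\Z_p\times\R/p\Z$, with the finite subgroup $\Gamma_0=\Z_p\times\Z/p\Z$. The group $\Gamma$ acts on $X_d$, on $X'$ and on the finite complex $L=\Sch_d/(p\Z)^p$ by
\[(gx)_i=x_{i+1},\qquad(\theta x)(s)=x(s+\theta).\]
It acts on $T=(\R/p\Z)^p$ by $(g\sigma)_i=\sigma_{i+1}$ and $\theta\sigma=\sigma+d\theta\one$. The map
\[\mu:L\to T,\qquad \mu(x)=\int_0^1x(s)\,ds,\]
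is $\Gamma$-equivariant.

An integer $\theta$ acts on $X_d$, $X'$ and $T$ by adding $\theta d$ to every coordinate. Since $p\nmid d$, the subgroup $\Z/p\Z$ of $\Gamma_0$ acts freely on these spaces. The other subgroups of order $p$ are
\[H_a=\langle(g,\theta)\rangle\quad\text{with }\theta d\equiv-a\pmod p,\qquad a=0,\dots,p-1 .\]
The fixed set of $H_a$ in $T$ is the circle $T^a=\{\sigma:\sigma_i=\sigma_0+ai\}$. Its fixed set in $X'$ is $X'^a=\{f\in X':f_i=f_0+ai\}$, which is empty for $a=0$.

\subsection{Phase I: Complexes of Full Index over the Torus}

\begin{proposition}\label{prop:N}
For $1\le j\le p-1$ there is a compact $j$-dimensional polyhedron $N_j$ with a $\Gamma$-action and a $\Gamma$-map $N_j\to T$, such that $\Gamma_0$ acts piecewise linearly, both factors of $\Gamma_0$ act freely, and $\ind N_j\ge j$.
\end{proposition}
\begin{proof}
Let $\bar T$ be the quotient of the group $T$ by its diagonal circle. The image of $T^a$ is a point $o_a$ fixed by $g$, and $o_a+o_b=o_{a+b}$. Let $\Theta$ be the graph with two fixed vertices $0,1$ joined by $p$ edges that $g$ permutes cyclically. Choose an equivariant piecewise linear map $\gamma:\Theta\to\bar T$ with $\gamma(0)=o_0$ and $\gamma(1)=o_1$. Put $K=\Theta^{j-1}$ and
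\[N_j=\Bigl\{(\xi,\sigma)\in K\times T:\ \sigma\text{ maps to }o_1+\textstyle\sum_\ell\gamma(\xi_\ell)\text{ in }\bar T\Bigr\}.\]
This is a $\Z_p$-equivariant principal circle bundle over $K$, and $\Gamma$ acts on it through $K\times T$.

The points of $K$ fixed by $g$ are the vertices $\xi\in\{0,1\}^{j-1}$. The fiber over such a vertex is $T^{a}$ with $a=1+|\xi|$, where $|\xi|$ counts the ones. On this fiber $g$ is the rotation by $a$. Since $1\le a\le j<p$, the action of $\Z_p$ on $N_j$ is free. The action of $\Z/p\Z$ is free because it is free on $T$.

Suppose that $\omega\in H^j(\Z_p;E)$ vanishes on $N_j$. By (T3), $\omega=e\,\eta$ in $H^j_{\Z_p}(K;E)$, where $e$ is the equivariant Euler class and $\eta$ has degree $j-2$. At the vertex $\xi$ the class $e$ restricts to $(1+|\xi|)v$, for a fixed generator $v$ of $H^2(\Z_p;\F_p)$. So the restrictions $\eta_\xi$ satisfy
\begin{equation}\label{eq:vertex}
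v\,\eta_\xi=\frac{\omega}{1+|\xi|}.
\end{equation}

Let $\bar C\subseteq C(\Theta)$ be spanned by the edges and the $0$-chain $[1]-[0]$. It has homology only in degree $1$. Hence the subcomplex $\bar C^{\otimes(j-1)}$ of $C(K)$ has homology only in degree $j-1$, and $\eta$ restricts to zero on it. This subcomplex contains the invariant chain $([1]-[0])^{\otimes(j-1)}$. It follows that $\sum_\xi(-1)^{|\xi|}\eta_\xi=0$. (For $j=1$ the class $\eta$ has negative degree and is zero.) By~\eqref{eq:vertex},
\[0=\omega\sum_{m=0}^{j-1}\binom{j-1}{m}\frac{(-1)^m}{m+1}=\frac{\omega}{j}.\]
So $\omega=0$, and Lemma~\ref{lem:index}(1) applies.
\end{proof}

\subsection{Phase II: Comparison with a Join}
Let $W\subseteq L$ be the subcomplex of schedules whose reduction lies in $X'$. Let $Z$ be the double mapping cylinder of the upper row of
\[
\begin{array}{ccccc}
L&\longleftarrow&W&\longrightarrow&X'\\
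\big\downarrow{\scriptstyle\mu}&&\big\downarrow{\scriptstyle(\text{reduction},\,\mu)}&&\big\|\\
T&\longleftarrow&X'\times T&\longrightarrow&X'.
\end{array}
\]
The double mapping cylinder of the lower row is $X'*T$. So the diagram gives a $\Gamma$-map $\pi:Z\to X'*T$. Reduction gives a $\Gamma$-map $Z\to X_d$. If $d<p$, then simply $Z=L$ and $\pi=\mu$.

For $a\ne0$, let $L^a\subseteq L$ consist of the schedules in which each $x_i-x_0$ is a constant congruent to $ai$. It is a $\Gamma$-invariant subcomplex. Put $W^a=W\cap L^a$, and let $Z^a\subseteq Z$ be the double mapping cylinder of $L^a\leftarrow W^a\to X'^a$.

\begin{proposition}\label{prop:join}
The map $\pi$ is a $(d-1)$-equivalence. For each $a\ne0$, its restriction $Z^a\to X'^a*T^a$ is an $m$-equivalence for all $m$.
\end{proposition}
\begin{proof}
For $j\ge1$ and $b\in\R$, consider the nondecreasing right-continuous functions $\kappa:\R\to\Z$ with $\kappa(s+1)=\kappa(s)+j$ and $\int_0^1\kappa=b$. They are exactly the functions
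\[\kappa(s)=\sum_{\ell=1}^j\bigl(\lfloor s-s_\ell\rfloor+1\bigr),\qquad s_1\le\dots\le s_j\le s_1+1,\quad\sum_\ell s_\ell=j-b .\]
So they form a nonempty simplex, which we call $\Sigma(j,b)$.

Fix $(f,\sigma)\in X'\times T$. Lift each $f_i$ to an integer function $\hat f_i$ whose jumps all lie in $\{1,\dots,p-1\}$. Its increase per period is $d-pj_i$ with $j_i\ge1$, because $f\in X_{d-p}$. The schedules in $\Sch_d$ that reduce to $f$ are given by $x_i=\hat f_i+p\kappa_i$, where $\kappa_i$ is nondecreasing and increases by $j_i$ per period. The condition $\mu(x)=\sigma$ prescribes $\int_0^1\kappa_i$ modulo $1$, and passing to $L$ identifies $\kappa_i$ with $\kappa_i+1$. Hence the fiber of $W\to X'\times T$ over $(f,\sigma)$ is a product of simplices $\Sigma(j_i,b_i)$.

A point of $L^a$ is determined by its coordinate $x_0$. The same description therefore shows that the fibers of $W^a\to X'^a\times T^a$ are simplices. The fibers of $L^a\to T^a$ are simplices $\Sigma(d,b)$. By (T2), all three maps induce isomorphisms in cohomology. The Mayer--Vietoris sequence now gives the second claim, and it shows that $\pi$ has the same relative cohomology as $\mu$.

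The covering $\Sch_d\to L$ is the pullback of $\R^p\to T$ along $\mu$. So the homotopy fiber of $\mu$ is $\Sch_d$, which is $(d-2)$-connected by Theorem~\ref{thm:conn}. Thus $\mu$ is a $(d-1)$-equivalence.
\end{proof}

\subsection{Phase III: The Last Dimension}
Put $B=N_d$ if $d<p$, and $B=X'*N_{p-1}$ if $d>p$. This is a $\Gamma$-space with a $\Gamma$-map to $X'*T$. It is a finite $\Gamma_0$-CW complex of dimension at most $d$, on which both factors of $\Gamma_0$ act freely. By Proposition~\ref{prop:N}, Lemma~\ref{lem:index}(2) and the induction hypothesis,
\[\ind B\ge d .\]

Suppose that $\omega\in H^d(\Z_p;E)$ vanishes on $X_d$. We show that it vanishes on $B$. Then $\omega=0$, and the theorem follows from Lemma~\ref{lem:index}(1). All cohomology below has coefficients in $E$.

Regard $\omega$ as a class on $B\Gamma$, the classifying space of $\Gamma$, through the projection $\Gamma\to\Z_p$. For any $\Gamma$-space $Y$, the map
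\begin{equation}\label{eq:bundle}
E\Gamma\times_{\Z_p}Y\longrightarrow E\Gamma\times_\Gamma Y
\end{equation}
is a principal circle bundle. Let $\tau$ be its Euler class modulo $p$. The class $\omega$ vanishes in $H^d_{\Z_p}(Z)$ because $Z$ maps to $X_d$. By (T3), it is a multiple of $\tau$ in $H^d_\Gamma(Z)$. By Proposition~\ref{prop:join} and (T1), the other factor, which has degree $d-2$, comes from a class $\eta\in H^{d-2}_\Gamma(X'*T)$. So
\[\zeta=\omega-\tau\eta\in H^d_\Gamma(X'*T)\]
vanishes on $Z$. The second part of Proposition~\ref{prop:join} shows that $\zeta$ vanishes on $X'^a*T^a$ for every $a\ne0$.

Pull $\zeta$ back to $B$. Let $F\subseteq B$ be the set of points with nontrivial stabilizer in $\Gamma_0$. It is the disjoint union of the fixed sets of the subgroups $H_a$ with $a\ne0$. The fixed set of $H_a$ maps into $X'^a*T^a$, so $\zeta$ vanishes on $F$. Hence the image of $\tau\zeta$ in $H^{d+2}_{\Gamma_0}(B)$ comes from $H^{d+2}_{\Gamma_0}(B,F)$. That group is zero by (T4).

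The map $E\Gamma\times_{\Gamma_0}B\to E\Gamma\times_\Gamma B$ is a principal circle bundle with Euler class $p\tau=0$. By (T3), it is injective on cohomology. Therefore $\tau\zeta=0$ in $H^{d+2}_\Gamma(B)$.

Since $\Z_p$ acts freely on $B$, (T4) gives $H^{d+1}_{\Z_p}(B)=0$. By (T3) for~\eqref{eq:bundle}, multiplication by $\tau$ is then injective on $H^d_\Gamma(B)$. So $\zeta=0$ on $B$. Restricting from $\Gamma$ to $\Z_p$ sends $\tau$ to zero and $\zeta$ to $\omega$. Hence $\omega$ vanishes on $B$, as required. \qed

\section{Fair Splitting of Cycles}

We now answer Question 2. As in~\cite{BLLST}, the bundles rejected by one criterion will form an independent set. For $r=2$ the result is contained in~\cite[Corollary~1]{AM}.

\begin{theorem}\label{thm:fair}
Let $\Z_n$ be partitioned into classes $V_1,\dots,V_t$ of size at least $r-1$, where $n=rk+(r-1)t$ with $k\ge1$. Suppose that no odd prime divides both $r$ and $t$. Then there are pairwise disjoint $r$-stable $k$-sets $S_1,\dots,S_r$ that cover all but $r-1$ elements of each class and satisfy
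\[|S_i\cap V_j|\ge\left\lfloor\frac{|V_j|+1}{r}\right\rfloor-1\qquad\text{for all $i$ and $j$.}\]
\end{theorem}
\begin{proof}
Let $b_j$ be the right-hand side, and choose $U_j\subseteq V_j$ of size $rb_j+r-1$. Give a stable $k$-set $S$ the first color $j$ with $|S\cap U_j|>b_j$, and color $t+1$ if there is none. Each of the first $t$ color classes is independent, since $U_j$ is too small to supply $r$ such sets. By Theorem~\ref{thm:main}(a), some edge $S_1,\dots,S_r$ has color $t+1$.

This edge leaves at least $r-1$ elements of each $U_j$ uncovered, and exactly $(r-1)t$ elements in total. So it misses exactly $r-1$ elements of each $U_j$ and nothing else. It follows that $|S_i\cap U_j|=b_j$ for all $i$ and $j$.
\end{proof}

The next example is included only to show that Theorem~\ref{thm:main}(a) needs an arithmetic hypothesis.

\begin{example}\label{ex}
Let $r=t=3$ and $n=3k+6$ with $k\ge22$. Choose disjoint blocks $A_1,\dots,A_6$ in cyclic order, each made of four consecutive multiples of $3$. Put $U_j=A_j\cup A_{j+3}$ for $j=1,2,3$, and use the four-coloring above with $b_j=2$. We claim that it is proper, so that $\chi\le4=t+1$.

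Suppose there is an edge of color $4$, and label its three sets by $\Z_3$. As above, each set has two elements in each $U_j$, and the uncovered slots are two from each $U_j$. If four consecutive slots are covered, stability puts the first and last in the same set. So the owner of the multiples of $3$ can change only at an uncovered slot. No set has three slots of a block. Hence each block $A_j$ has exactly one uncovered slot, at which the owner changes from some $a_j$ to $a_{j+1}\ne a_j$. All three sets meet $U_j$, so $\{a_j,a_{j+1}\}\ne\{a_{j+3},a_{j+4}\}$ for every $j$ modulo $6$.

Write $a_{j+1}=a_j+\epsilon_j$ with $\epsilon_j=\pm1$, and put $y_j=\epsilon_j+\epsilon_{j+1}+\epsilon_{j+2}\in\Z$. A pair in $\Z_3$ is determined by its sum, so $y_j+y_{j+1}\not\equiv0\pmod3$ for all $j$. Thus the $\epsilon_j$ are not all equal. Their sum is divisible by $6$, so it is $0$ and $y_{j+3}=-y_j$. The $y_j$ are odd and consecutive ones differ by at most $2$. At a change of sign we get $y_j+y_{j+1}=0$, a contradiction.
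\end{example}

\section{Conclusion and Future Work}

We have proved Ziegler's conjecture for every prime $r$ outside one residue class of $n$ modulo $r(r-1)$. For every $r$ and $k$, we have proved it for a set of $n$ of positive density. The new step is the use of the circle action, which supplies the dimension that the connectivity bound misses.

The remaining case for an odd prime $r$ is $n=rk+(r-1)t$ with $t$ a positive multiple of $r$. There, translation by a full period acts trivially on $X_d$, and the description of the fixed sets in Section~\ref{sec:index} breaks down. We do not know whether $\chi=t+1$ for all such $r$ and $t$ once $k$ is large, nor what happens for small $k$. For composite $r$, it would be interesting to know whether $\rho\ge1$ always suffices.

Our proof is not constructive. Finding the splitting of Theorem~\ref{thm:fair} efficiently, even for special classes of instances, is another natural direction.

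\end{document}
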